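\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Fattorini Criterion for\\
Approximate Controllability of Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Badra and Takahashi on the approximate
controllability of parabolic systems $y'=Ay+Bu$ with unbounded input $B$. It covers
Fattorini's criterion, the minimal number of controls, the rank test for a family of
actuators, and the genericity of the families that pass this test.

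The usual proof continues the resolvent analytically and examines its singular part at
every eigenvalue. We restrict $A^*$ to the unobservable subspace instead. If this subspace
is not trivial, completeness of the root vectors gives the restriction a nonempty spectrum,
and any boundary point of that spectrum is an eigenvalue at which the criterion fails. The
statements about actuators then follow from one determinant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

This article is about the control system
\begin{equation}\label{sys}
y'=Ay+Bu.
\end{equation}
The state and the control take their values in complex Hilbert spaces $H$ and $U$, the
operator $A$ generates a strongly continuous semigroup $(e^{tA})$ on $H$, and $B$ may be
unbounded. Inner products are linear in their first argument.

Fattorini \cite{Fattorini} found that, for bounded $B$ and a large class of generators,
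approximate controllability is decided by the eigenvectors of $A^*$, through the condition
\begin{equation}\tag{UC}\label{UC}
\ker(\lambda-A^*)\cap\ker B^*=\{0\}\qquad\text{for every }\lambda\in\mathbb{C}.
\end{equation}
Badra and Takahashi \cite{BT} extended this to parabolic systems with unbounded input, and
determined which families of actuators suffice. Our purpose is to prove their theorem more
simply, under the same hypotheses.

Choose a real number $\mu_0$ larger than the growth bound of the semigroup. For
$\alpha\geq0$, put
\[
H_\alpha=\mathcal{D}((\mu_0-A)^\alpha),\qquad
H_\alpha^*=\mathcal{D}((\mu_0-A^*)^\alpha),\qquad
H_{-\alpha}=(H_\alpha^*)',\qquad H_{-\alpha}^*=(H_\alpha)',
\]
the duals being taken with $H$ as pivot. The hypotheses are the following.
\begin{enumerate}
\item[$(\mathcal{H}_1)$] Every point $\lambda_j$ of the spectrum of $A$ is isolated, and its
spectral projection $P_j$ has finite rank.
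\item[$(\mathcal{H}_2)$] The root vectors of $A$ span a dense subspace of $H$.
\item[$(\mathcal{H}_3)$] $A$ generates an analytic semigroup.
\item[$(\mathcal{H}_4)$] For $0\leq\alpha\leq1$, $H_\alpha$ is the complex interpolation space
$[H,\mathcal{D}(A)]_\alpha$.
\item[$(\mathcal{H}_5)$] $B$ is bounded from $U$ to $H_{-\gamma}$ for some $\gamma\in[0,1)$.
\end{enumerate}
A root vector is a vector $x$ such that $(\lambda-A)^mx=0$ for some $\lambda\in\mathbb{C}$
and $m\geq1$. By $(\mathcal{H}_1)$, the $\lambda_j$ are eigenvalues and there are at most
countably many of them. We write $\ell_j=\dim\ker(\lambda_j-A)$ for their geometric
multiplicities.

Fix any time $\tau>0$. Under $(\mathcal{H}_3)$--$(\mathcal{H}_5)$, the solution of
\eqref{sys} with $y(0)=y_0\in H_{1/2-\gamma}$ and $u\in L^2(0,\tau;U)$ is continuous with
values in $H_{1/2-\gamma}$ (see \cite[Part II, Ch.~1]{BDDM}), and
\[
y(\tau)=e^{\tau A}y_0+\Phi_\tau u,\qquad
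\Phi_\tau u=\int_0^\tau e^{(\tau-s)A}Bu(s)\,{\rm d}s.
\]

\begin{Definition}
We call \eqref{sys} \emph{approximately controllable} when, from each
$y_0\in H_{1/2-\gamma}$, the attainable states $y(\tau)$ are dense in $H_{1/2-\gamma}$;
equivalently, when $\Ran\Phi_\tau$ is dense in that space. We add \emph{by a
$K$-dimensional control} when this remains true with $U$ replaced by some subspace of
dimension at most $K$.
\end{Definition}

If $\dim U\geq K$, such a subspace can of course be enlarged to have dimension exactly $K$.

To treat finite and infinite families of actuators together, let $I$ be either
$\{1,\dots,K\}$ or $\mathbb{N}$. Thus $\ell^2(I;U)$ is $U^K$ or $\ell^2(\mathbb{N};U)$. A
family $v=(v_l)\in\ell^2(I;U)$ defines a bounded input operator
\[
V(v):\ell^2(I)\to H_{-\gamma},\qquad V(v)\bar u=\sum_{l\in I}u_lBv_l,\qquad
\bar u=(u_l)_{l\in I}.
\]

\begin{Definition}
The family $v$ is \emph{admissible} when $y'=Ay+V(v)\bar u$, with $\bar u$ as the control,
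is approximately controllable.
\end{Definition}

The eigenspace $\ker(\overline{\lambda}_j-A^*)$ also has dimension $\ell_j$. Choose a basis
$\varepsilon_{j,1},\dots,\varepsilon_{j,\ell_j}$ of it, and set
\[
W_j(v)=\big((v_l\mid B^*\varepsilon_{j,k})_U\big)_{l\in I,\ 1\leq k\leq\ell_j}.
\]
We regard this matrix as an operator from $\mathbb{C}^{\ell_j}$ to $\ell^2(I)$. Let
$\mathcal{E}$ be the closed span in $H_\gamma^*$ of all the $\varepsilon_{j,k}$. Since
$B^*\mathcal{E}$ need not be closed, orthogonal projections refer to its closure
$\overline{B^*\mathcal{E}}$ in $U$. By a \emph{residual} set we mean a countable
intersection of dense open sets.

Here is the main theorem of \cite{BT} (Theorem 3 in the arXiv version).

\begin{Theorem}\label{Main}
Let $(\mathcal{H}_1)$--$(\mathcal{H}_5)$ hold, and let $K\geq1$ be an integer.
\begin{enumerate}
\item Condition \eqref{UC} is necessary and sufficient for the approximate controllability
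of \eqref{sys}.
\item Approximate controllability by a $K$-dimensional control is equivalent to \eqref{UC}
together with
\begin{equation}\label{CondK}
\sup_j\ell_j\leq K.
\end{equation}
\item The admissible families $v$, finite or infinite, are exactly those for which
\begin{equation}\label{Rank}
\rank W_j(v)=\ell_j\quad\text{for every }j.
\end{equation}
\item Under \eqref{UC}, the admissible families are residual in $\ell^2(\mathbb{N};U)$, and
orthogonal projection onto $\ell^2(\mathbb{N};\overline{B^*\mathcal{E}})$ preserves
admissibility.
\item Under \eqref{UC} and \eqref{CondK}, the admissible families are residual in $U^K$, and
orthogonal projection onto $(\overline{B^*\mathcal{E}})^K$ preserves admissibility.
\end{enumerate}
\end{Theorem}

\medskip
The difficult part is the sufficiency of \eqref{UC}. It is proved in \cite{BT} by
Fattorini's resolvent method, a variant of which is also given by Olive
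\cite[Appendix A]{Olive14} for generators with compact resolvent. Starting from an
unobservable state $\varphi$, the proof in \cite{BT} takes a Laplace transform and continues
the identity $B^*(\lambda-A^*)^{-1}\varphi=0$ to the whole resolvent set. It then extracts
the Laurent coefficients at each eigenvalue by contour integration, derives a recurrence
between them, and shows by descending induction that they vanish. The induction can be
shortened by considering only the leading coefficient, or by showing that the spectral
projections preserve unobservability. Both shortcuts still need the analytic continuation
and the singular part of the resolvent at every eigenvalue.

The proof below has none of these steps. It follows the proof of the finite dimensional
Hautus test \cite{Hautus}: the unobservable subspace is invariant, and a nonzero invariant
subspace contains an eigenvector. The one thing to replace is the fundamental theorem of
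algebra, which in finite dimension says that the restricted operator has some spectrum.
Completeness of the root vectors gives this in one line. Finite multiplicity, used at a
single boundary point of that spectrum, then gives the eigenvector. When the resolvent is
compact, this last step is just the Fredholm alternative (Remark \ref{RkCompact}).

\medskip
Several ideas are borrowed. Looking for an eigenvector in the unobservable subspace is the
usual last step of the compactness--uniqueness method; see Rauch and Taylor \cite{RT}, and
the abstract versions of Duprez and Olive \cite{DO} and Olive \cite{Olive26}. There the
obstruction to controllability is finite dimensional, which it need not be here. That
boundary points of the spectrum are approximate eigenvalues is classical
\cite[Prop.~IV.1.10]{EN}. The statement of Lemma \ref{Key} is a reformulation of Fattorini's
theorem, and belongs to the subject of spectral synthesis \cite{Markus}. We claim no novelty
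for that statement; our contribution is the route to it, which we have not met in the
literature on the criterion. The use of parabolic smoothing to change the state space
appears in \cite[Section 1]{Olive14}. Deducing point 3 from point 1, and point 2 from
point 5, follows \cite{BT}. Finally, genericity through a nonzero polynomial is standard in
finite dimensional control \cite{Wonham}.

\medskip
Theorem \ref{Main} is proved in Subsection \ref{subsect-proof}, without using any result of
\cite{BT}. The rest is not needed for the proof: Subsection \ref{subsect-rem} comments on
the hypotheses, and Subsection \ref{subsect-real} treats real systems. We do not revisit the
stabilization results of \cite{BT}, which are deduced there by applying Theorem \ref{Main}
to the unstable modes.

\section{Approximate controllability}

\subsection{Proof of Theorem \ref{Main}}\label{subsect-proof}

We use three textbook facts. None of them involves $B$ or $(\mathcal{H}_2)$.
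\begin{enumerate}
\item[(a)] Under $(\mathcal{H}_1)$, the spectrum of $A^*$ consists of the
$\overline{\lambda}_j$. The finite rank projection $P_j^*$ commutes with $A^*$, and
$\overline{\lambda}_j-A^*$ has a bounded inverse on $\ker P_j^*$
\cite[Ch.~III, \S\S6.4--6.6]{Kato}.
\item[(b)] If a closed subspace $N\subset H$ is invariant under $(e^{tA^*})$, the restricted
semigroup is generated by the restriction $L$ of $A^*$ to $N\cap\mathcal{D}(A^*)$
\cite[II.2.3]{EN}. Like every generator, $L$ is closed and has a nonempty resolvent set.
\item[(c)] Under $(\mathcal{H}_3)$, $(e^{tA^*})$ is a strongly continuous semigroup on each
$H_\alpha^*$, and $t\mapsto e^{tA^*}$ is analytic from $(0,\infty)$ to
$\mathcal{L}(H_\alpha^*,H_\beta^*)$ for all real $\alpha,\beta$. The same holds for
$(e^{tA})$ on the spaces $H_\alpha$ \cite[\S\S2.5--2.6]{Pazy}, \cite[II.5]{EN}.
\end{enumerate}

\begin{Lemma}\label{Key}
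Under $(\mathcal{H}_1)$ and $(\mathcal{H}_2)$, every closed subspace $N\neq\{0\}$ of $H$
that is invariant under $(e^{tA^*})$ contains an eigenvector of $A^*$.
\end{Lemma}

\begin{proof}
Let $L$ be as in (b). By $(\mathcal{H}_2)$, some $\varphi\in N$ is not orthogonal to some
root vector $x$, say with $(\lambda-A)^mx=0$. If $\overline{\lambda}-L$ were onto $N$, we
could write $\varphi=(\overline{\lambda}-L)^m\psi$ and obtain
\[
(x\mid\varphi)_H=((\lambda-A)^mx\mid\psi)_H=0.
\]
So the spectrum of $L$ is not empty. It is closed and is not all of $\mathbb{C}$, hence it
contains a boundary point $\mu$.

Take $z_n\to\mu$ in the resolvent set of $L$. The Neumann series gives
$\|(z_n-L)^{-1}\|\geq|z_n-\mu|^{-1}\to\infty$. Hence there are unit vectors
$\varphi_n\in\mathcal{D}(L)$ with $(z_n-L)\varphi_n\to0$, that is,
\[
(\mu-A^*)\varphi_n\to0.
\]
In particular, $\mu=\overline{\lambda}_j$ for some $j$. By (a),
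$\varphi_n-P_j^*\varphi_n\to0$, while $(P_j^*\varphi_n)$ is bounded in a finite dimensional
space. A subsequence of $(\varphi_n)$ therefore converges to a unit vector
$\varepsilon\in N$. Since $A^*$ is closed, $A^*\varepsilon=\mu\varepsilon$.
\end{proof}

\paragraph{Proof of point 1.}
The dual of $H_{1/2-\gamma}$ is $H_{\gamma-1/2}^*$. For $\varphi$ in this dual,
\begin{equation}\label{Dual}
\langle\Phi_\tau u,\varphi\rangle
=\int_0^\tau\big(u(s)\mid B^*e^{(\tau-s)A^*}\varphi\big)_U\,{\rm d}s
\end{equation}
whenever $\varphi\in H_\gamma^*$ or $u$ vanishes near $\tau$. Indeed, the integral defining
$\Phi_\tau u$ always converges in $H_{-\gamma}$, and in the second case it converges in
$H_{1/2-\gamma}$ by (c).

If \eqref{UC} fails, there is $\varepsilon\neq0$ with $A^*\varepsilon=\lambda\varepsilon$ and
$B^*\varepsilon=0$. Then $B^*e^{tA^*}\varepsilon=e^{\lambda t}B^*\varepsilon=0$. By
\eqref{Dual}, $\varepsilon$ annihilates $\Ran\Phi_\tau$, which is therefore not dense.

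Suppose now that \eqref{UC} holds. The unobservable subspace
\[
N=\{\varphi\in H\mid B^*e^{tA^*}\varphi=0\ \text{ for all }t>0\}
\]
is invariant under $(e^{tA^*})$, and it is closed by (c). An eigenvector $\varepsilon\in N$
would satisfy $e^{\lambda t}B^*\varepsilon=0$, contrary to \eqref{UC}. So $N=\{0\}$ by
Lemma \ref{Key}.

Let $\varphi\in H_{\gamma-1/2}^*$ annihilate $\Ran\Phi_\tau$. By \eqref{Dual}, the analytic
function $t\mapsto B^*e^{tA^*}\varphi$ vanishes on $(0,\tau)$, hence on $(0,\infty)$. Thus
$e^{sA^*}\varphi\in N=\{0\}$ for every $s>0$, and letting $s\to0$ gives $\varphi=0$.
Hence $\Ran\Phi_\tau$ is dense.

\paragraph{Proof of point 3.}
The operator $V(v)$ satisfies $(\mathcal{H}_5)$, and
$V(v)^*\varepsilon=((B^*\varepsilon\mid v_l)_U)_{l\in I}$. By point 1, $v$ is admissible
exactly when $V(v)^*$ is injective on each $\ker(\overline{\lambda}_j-A^*)$. The columns of
$W_j(v)$ are the complex conjugates of the vectors $V(v)^*\varepsilon_{j,k}$, so this is
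condition \eqref{Rank}.

\paragraph{Proof of points 4 and 5.}
In both cases \eqref{UC} holds and $I$ has at least $\ell_j$ elements for each $j$. By
point 3, the set of admissible families is the countable intersection of the sets
\[
\mathcal{O}_j=\{v\in\ell^2(I;U)\mid g_j(v)\neq0\},\qquad
g_j(v)=\det\big(W_j(v)^*W_j(v)\big).
\]
Since $W_j(v)$ is linear and continuous in $v$, the set $\mathcal{O}_j$ is open. It contains
\[
w=(B^*\varepsilon_{j,1},\dots,B^*\varepsilon_{j,\ell_j},0,\dots),
\]
because the first $\ell_j$ rows of $W_j(w)$ form the Gram matrix of vectors that are
independent by \eqref{UC}. For any $v$, the function $t\mapsto g_j(v+t(w-v))$ is a polynomial
on $\mathbb{R}$ that does not vanish at $t=1$. It has finitely many zeros, so
$v+t(w-v)\in\mathcal{O}_j$ for all small $t\neq0$. Hence $\mathcal{O}_j$ is dense.

The projection in the statement replaces each $v_l$ by its orthogonal projection onto
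$\overline{B^*\mathcal{E}}$. This changes none of the numbers
$(v_l\mid B^*\varepsilon_{j,k})_U$, so it preserves \eqref{Rank}.

\paragraph{Proof of point 2.}
The subspaces of dimension at most $K$ are the spans of the families $v\in U^K$. So
approximate controllability by a $K$-dimensional control means that some $v\in U^K$ is
admissible. If one is, point 1 gives \eqref{UC}, and point 3 gives
$\ell_j=\rank W_j(v)\leq K$ for every $j$. Conversely, under \eqref{UC} and \eqref{CondK},
such a family exists by point 5 and Baire's theorem. \qed

\subsection{Remarks on the proof and on the hypotheses}\label{subsect-rem}

\begin{Remark}\label{RkCompact}
Suppose that $A$ has compact resolvent, as in the applications of \cite{BT}. Then $L$ has
compact resolvent too, and the whole of Lemma \ref{Key} reads as follows. If $N$ contains no
eigenvector, each $\overline{\lambda}-L$ is injective, hence onto by the Fredholm
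alternative. So $N\subset\Ran(\overline{\lambda}-A^*)^m$ for all $\lambda$ and $m$, and $N$
is orthogonal to every root vector of $A$.
\end{Remark}

\begin{Remark}
Hypothesis $(\mathcal{H}_4)$ serves only to identify the state space $H_{1/2-\gamma}$. If
$u\in C_c^\infty((0,\tau);U)$, then $\Phi_\tau u$ lies in every $H_\alpha$, and \eqref{Dual}
holds for every $\varphi\in H_{-\alpha}^*$. The proof of point 1 therefore shows, without
$(\mathcal{H}_4)$, that under \eqref{UC} the states reached with such controls are dense in
$H_\alpha$ for every real $\alpha$.
\end{Remark}

\begin{Remark}
Lemma \ref{Key} does not use $(\mathcal{H}_3)$, so it also gives the non-analytic form of
the criterion mentioned in \cite{BT}. Keep $(\mathcal{H}_1)$, $(\mathcal{H}_2)$ and
$(\mathcal{H}_5)$, and suppose that $\Ran\Phi_\tau\subset X=H_{-\beta}$ for all $\tau>0$,
with $\beta\leq\gamma$. For bounded $B$ one can take $X=H$. Let $N\subset X'$ be the
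annihilator of $\bigcup_{\tau>0}\Ran\Phi_\tau$. It is closed, and it is invariant because
$e^{tA}\Ran\Phi_\tau\subset\Ran\Phi_{\tau+t}$. The isomorphism $(\mu_0-A)^{-\beta}:X\to H$
commutes with the semigroup, so Lemma \ref{Key} applies in $X'$. By \eqref{Dual}, an
eigenvector $\varepsilon$ lies in $N$ exactly when $B^*\varepsilon=0$. Hence
$\bigcup_{\tau>0}\Ran\Phi_\tau$ is dense in $X$ if and only if \eqref{UC} holds.
\end{Remark}

\subsection{Real systems}\label{subsect-real}

Suppose that $H$ and $U$ are the complexifications of real Hilbert spaces $H_{\mathbb{R}}$
and $U_{\mathbb{R}}$, and that $A$ and $B$ are real. Let $F\subset U_{\mathbb{R}}$ be the
closed real span of the real and imaginary parts of all the $B^*\varepsilon_{j,k}$. The
real version of the theorem, also stated in \cite{BT}, needs one more polynomial.

\begin{Corollary}
Theorem \ref{Main} remains true for real states, real controls and real families, with
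$U_{\mathbb{R}}$ in place of $U$ and $F$ in place of $\overline{B^*\mathcal{E}}$.
\end{Corollary}

\begin{proof}
For a real input operator, $\Ran\Phi_\tau=R+iR$, where $R$ is the set of states reached from
$0$ with real controls. Real and complex approximate controllability are thus equivalent,
which gives points 1 and 3.

The density argument for points 4 and 5 applies as soon as $\mathcal{O}_j$ contains a real
family. Write the family $w$ used above as $a+ib$, with $a$ and $b$ real. The determinant of
the first $\ell_j$ rows of $W_j(a+zb)$ is a polynomial in $z\in\mathbb{C}$ that does not
vanish at $z=i$. So it is nonzero at some real $z$, and then $a+zb\in\mathcal{O}_j$.
Projecting each $v_l$ onto $F$ leaves the matrices $W_j(v)$ unchanged. Point 2 follows as
before.
\end{proof}

\end{document}
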